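\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\mathop{\rm supp}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nobreak\bigskip}

\begin{document}
\title{On representations of q-analogues of polynomial $*$-algebras
on arbitrary Cartan domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bounded irreducible $*$-representations of $Pol(\g_{-1})_q$ are classified
for every Cartan domain, the exceptional ones included. The Fock representation
gives the universal $C^*$-norm, the spectrum is homeomorphic to the space of
bounded symplectic leaves, and the Shilov boundary is determined.
\end{abstract}

\head{1. Introduction}

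To each Cartan domain S.~Sinel'shchikov and L.~Vaksman \cite{SV} attached a
$*$-algebra $Pol(\g_{-1})_q$ which deforms the polynomials on the ambient vector
space. It has exactly one faithful irreducible bounded representation, the Fock
representation \cite{V}. Complete lists of irreducible representations are known
for special domains: the ball \cite{PW}, $2\times2$ matrices (L.~Turowska
\cite{T}), symmetric $2\times2$ matrices (O.~Bershtein \cite{B}) and $n\times n$
matrices (O.~Giselsson \cite{G}). Giselsson also proved that the Fock
representation dominates all the others. His method, lifting to
$\C[SU_{2n}]_q$, is tied to type $A$. The Shilov boundary has been found for the
ball \cite{SV2}, for square matrices \cite{PT,BGT} and for symmetric $2\times2$
matrices \cite{JT}. In \cite[Remark 1]{T} it was suggested that bounded
irreducible representations correspond to bounded symplectic leaves.

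Here we settle these questions for all Cartan domains and all $q\in(0,1)$. We
show moreover that the correspondence with the leaves is a homeomorphism.

Our method is to remove the generators one at a time by a Wold decomposition.
The two outcomes of a step extend the ``diagonal part'' of $z_1^1$ in \cite{T}
and the homomorphism $\Pi_\varphi$ of \cite{BGT}; the first also resembles
Cauchon's deletion of derivations \cite{C}. We then tensor with representations
of $\C[SU_2]_q$. This device comes from Soibelman's theory \cite{KS}, and was
proposed for quantum domains by Shklyarov and Vaksman (see \cite{B}). It was
combined with dilations in \cite{BGT}. The topological statement is modelled on
the theorem of Neshveyev and Tuset \cite{NT} for compact homogeneous spaces, and
our case distinction on that of Richardson and Springer \cite{RS}. The
orthogonal sets of roots which label the representations also label the Borel
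orbits in abelian nilradicals \cite{P,GM}.

We write $\T$ for the unit circle, $\D$ for the open unit disc, $l_2$ for
$l_2(\mathbb Z^+)$ with basis $e_0,e_1,\dots$, and $De_n=ne_n$. For $0<p<1$ put
$(p)_n=(1-p)\cdots(1-p^n)$ and $ae_n=\sqrt{1-p^{n+1}}\,e_{n+1}$. Then
$1-aa^*=p^D$, and $a$ generates the Toeplitz $C^*$-algebra $\mathcal T$.
Representations are unital bounded $*$-representations, and $\prec$ denotes weak
containment.

\head{2. The $*$-algebra $Pol(\g_{-1})_q$ and its $*$-representations}

Let $\g$ be a complex simple Lie algebra, and $\alpha_0$ a simple root with
coefficient $1$ in the highest root $\theta$. The other simple roots are called
compact. The coefficient of $\alpha_0$, denoted $\deg$, defines a grading
$\g=\g_{-1}\oplus\g_0\oplus\g_1$. Let $\Psi$ be the set of roots of $\g_1$, with
the usual partial order, and let $N=|\Psi|$. A sum of two elements of $\Psi$ is
never a root. Hence for distinct $\beta,\gamma\in\Psi$
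\begin{equation}\label{pos}
(\beta,\gamma)\ge0,\qquad (\beta,\gamma)>0\iff\beta-\gamma\mbox{ is a root}.
\end{equation}

Let $q\in(0,1)$ and $q_\alpha=q^{(\alpha,\alpha)/2}$. As in \cite{SV}, the
coproduct of $U_q\g$ is $E\mapsto E\otimes1+K\otimes E$,
$F\mapsto F\otimes K^{-1}+1\otimes F$. The involution is
$E_\alpha^*=K_\alpha F_\alpha$ for compact $\alpha$, with the opposite sign for
$\alpha_0$. We use the following facts on $\mathcal A=Pol(\g_{-1})_q$; see
\cite[Sections 5--9]{SV} and \cite[Section 3.3]{V}.

The algebra $P=\C[\g_{-1}]_q$ of holomorphic polynomials is the graded dual of a
generalized Verma module. It has the character of the symmetric algebra of
$\g_1$, and its part $P_1$ of degree one is a simple $U_q\g_0$-module. The
algebra $\mathcal A=P\otimes P^*$ is a $U_q\g$-module $*$-algebra. The product
$f^*g$, for $f,g\in P$, is obtained by applying the $R$-matrix to $f^*\otimes g$
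and exchanging the factors. On a tensor of weights $\lambda,\mu$ the $R$-matrix
acts as $q^{-(\lambda,\mu)}\sum_{\nu\ge0}\Theta_\nu$. Here
$\Theta_\nu\in U^+_\nu\otimes U^-_{-\nu}$, $\Theta_0=1$, and
$\Theta_\alpha=(q_\alpha^{-1}-q_\alpha)E_\alpha\otimes F_\alpha$ for simple
$\alpha$.

Let $\varepsilon(f)$ be the constant term of $f\in\mathcal A$. The Hermitian
form $\varepsilon(g^*f)$ on $P_1$ is $U_q\g_0$-invariant. On a vector $z\ne0$ of
weight $\alpha_0$ its value is
$(q_{\alpha_0}^{-1}-q_{\alpha_0})|F_{\alpha_0}z|^2>0$, so it is positive
definite. Take $z$ with $F_{\alpha_0}z>0$. For each $\beta\in\Psi$ fix a product
of compact $E_\alpha$ taking $z$ to a nonzero vector of weight $\beta$. Let
$z_\beta$ be the positive multiple of that vector with
$\varepsilon(z_\beta^*z_\beta)=1-q^2$.

An enumeration $\beta_1,\dots,\beta_N$ of $\Psi$ is {\it admissible} if
$\beta_i<\beta_j$ implies $i<j$. We then write $z_j=z_{\beta_j}$. Let $X$ be the
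set of {\it labels} $\omega=(S,t)$, where $S\subset\Psi$ consists of pairwise
orthogonal roots and $t\in\T^S$. Put
$$d(\omega)=d(S)=\#\{\beta\in\Psi\setminus S:\ \beta\perp\gamma
\mbox{ for all }\gamma\in S\mbox{ with }\gamma<\beta\}.$$
To an irreducible representation $\pi$ on $H_0$ we apply the following
{\it procedure}. For $j=1,\dots,N$ let $x_j$ be the restriction of $\pi(z_j)$ to
$H_{j-1}$. Put $H_j=H_{j-1}$ if $x_j$ is a scalar, and $H_j=\ker x_j^*$
otherwise. Let $S$ consist of those $\beta_j$ for which $x_j$ is a nonzero
scalar, and let $t_{\beta_j}=x_j/|x_j|$.

\begin{theorem}\label{t1}
{\rm 1)} The procedure is well defined and does not depend on the admissible
enumeration. It gives a bijection from the unitary equivalence classes of
irreducible representations of $\mathcal A$ onto $X$. The representation
$\pi_\omega$ acts on $l_2^{\otimes d(\omega)}$, by operators obtained by
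iterating formula {\rm(\ref{Phi})} below. The closure of its image contains the
compact operators.

{\rm 2)} The Fock representation $\pi_F$ has $S=\emptyset$, and
$\|\pi(f)\|\le\|\pi_F(f)\|$ for all representations $\pi$ and all
$f\in\mathcal A$. Thus the closure $\mathcal C$ of $\pi_F(\mathcal A)$ is the
universal enveloping $C^*$-algebra of $\mathcal A$, and it is of type I.
\end{theorem}

For $Mat_{m,n}$ the sets $S$ are the placements of non-attacking rooks on an
$m\times n$ board. For $E_6$ and $E_7$ there are $57$ and $208$ of them. The
series 1), 2), 3), 4a), 4b), 5), 6) of \cite{T} correspond to
$\{z_1^1,z_2^2\}$, $\{z_2^2\}$, $\{z_2^1,z_1^2\}$, $\{z_1^2\}$, $\{z_2^1\}$,
$\{z_1^1\}$, $\emptyset$.

Normal ordering (Lemma \ref{tri}) identifies $\mathcal A$, for every $q$, with
the space of polynomials in $z_j,\bar z_j$ on $\g_{-1}=\C^N$. As in \cite{T}, we
put $q=e^{-h}$ and $\{f,g\}=-i\lim_{h\to0}h^{-1}(fg-gf)$.

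\begin{theorem}\label{t2}
The bounded symplectic leaves of this Poisson structure are in bijection with
$X$. The leaf $L_\omega$ is diffeomorphic to $\D^{d(\omega)}$, and for every
polynomial $f$
$$\lim_{q\to1}\|\pi_\omega(f)\|=\sup_{L_\omega}|f|.$$
For every $q\in(0,1)$ the map $\pi_\omega\mapsto L_\omega$ is a homeomorphism
from the spectrum of $\mathcal C$, with the Jacobson topology, onto the space of
bounded leaves, with the quotient topology.
\end{theorem}

The Shilov ideal \cite{A} is the largest closed ideal of $\mathcal C$ whose
quotient map is completely isometric on $P$.

\begin{theorem}\label{t3}
The representation $\pi_{S,t}$ annihilates the Shilov ideal if and only if $S$
is a maximal orthogonal subset of $\Psi$. This ideal is generated by $\|y\|-y$,
where $y=\sum_\beta z_\beta z_\beta^*$.
\end{theorem}

\head{3. Triangular $*$-algebras and the classification}

We need a class of algebras which is stable under the steps of the procedure.
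Let $\beta_1,\dots,\beta_N$ be distinct vectors of a Euclidean space. Assume
that $(\beta_i,\beta_j)\ge0$ and that some linear form $\deg$ equals $1$ on all
of them. Put $q_{ij}=q^{(\beta_i,\beta_j)}$. Let $A$ be a $*$-algebra generated
by $z_1,\dots,z_N$ and graded so that $z_j,z_j^*$ have weights
$\beta_j,-\beta_j$. For an interval $I$ let $P_I$ be the span of the ordered
monomials $z^n=z_1^{n_1}\cdots z_N^{n_N}$ which involve only indices from $I$.
Thus $P_\emptyset=\C$, and we put $P=P_{[1,N]}$. We call $A$ {\it triangular} if
\begin{itemize}
\item[(T1)] the elements $z^n(z^m)^*$ form a basis of $A$;
\item[(T2)] $z_jz_i-q_{ij}z_iz_j\in P_{(i,j)}$ for $i<j$;
\item[(T3)] $z_j^*z_i-q_{ij}z_iz_j^*\in P_{[1,i)}P_{[1,j)}^*$ for all $i,j$;
\item[(T4)] the form $\varepsilon(g^*f)$ is positive definite on $P$, where
$\varepsilon$ is the constant term.
\end{itemize}
In the list $z_N,\dots,z_1,z_1^*,\dots,z_N^*$ any two elements commute up to a
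nonzero factor and a polynomial in the elements strictly between them. Induction
on the length of a segment of this list shows that (T2) and (T3) alone imply
that each $P_I$ is a subalgebra and that the elements in (T1) span. So (T2),
(T3) are defining relations. Also, $z_1,\dots,z_m$ generate a triangular
subalgebra. The {\it Fock module} is $A/\sum_jAz_j^*=P\Omega$, with the scalar
product (T4).

\begin{lemma}\label{tri}
$\mathcal A$ is triangular for every admissible enumeration.
\end{lemma}
\begin{proof}
Apply the $R$-matrix to $z_j^*\otimes z_i$. A term $\Theta_\nu$ with
$\deg\nu=0$ gives a multiple of $z_kz_l^*$, where $\beta_k=\beta_i-\nu$ and
$\beta_l=\beta_j-\nu$. The other terms give a constant. With $c=1-q^2$ we get
\begin{equation}\label{wick}
z_j^*z_i=q_{ij}z_iz_j^*+c\,\delta_{ij}+\sum_{k<i,\;l<j}c_{ij}^{kl}z_kz_l^*.
\end{equation}
Let $W_j$ be the span of the words in $z_j,\dots,z_N$ applied to $\Omega$. By
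(\ref{wick}) and induction on the length of a word, $z_l^*W_j=0$ for $l<j$.
Hence for $\xi\in W_{j+1}$
$$z_j^*z_j^n\xi=c(1+q_{jj}+\dots+q_{jj}^{n-1})z_j^{n-1}\xi .$$
So the vectors $z^n\Omega$ are pairwise orthogonal and have positive norms.
Comparing characters, we see that the $z^n$ form a basis of $\C[\g_{-1}]_q$.
This gives (T1), (T3) and (T4).

For $i<j$ write $z_jz_i=\sum_{k\le l}a_{kl}z_kz_l$. Then
$a_{kl}\|z_kz_l\Omega\|^2=(z_k^*z_jz_i\Omega,z_l\Omega)$. The vector
$z_k^*z_jz_i\Omega$ is zero for $k<i$, and equals $q_{ij}cz_j\Omega$ for $k=i$.
For $k>i$ it equals
$c\,\delta_{jk}z_i\Omega+c\sum_{l<j}c_{jk}^{li}z_l\Omega$. This proves (T2). The
coefficients of its right-hand side are $c_{jk}^{li}$ for $k<l$, and
$c_{jk}^{ki}/(1+q_{kk})$ for $k=l$.
\end{proof}

\begin{lemma}\label{rec}
Let $z_j$ be operators with adjoints on a pre-Hilbert space, satisfying
homogeneous relations of the form {\rm(T2), (T3)}. Let $\Omega$ be a unit vector
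such that $z_j^*\Omega=0$ for all $j$ and the $z^n\Omega$ are linearly
independent. Then these operators generate a triangular algebra. Its Fock module
is $P\Omega$, and this module is faithful.
\end{lemma}
\begin{proof}
By the relations, $P\Omega$ is invariant and graded, and its scalar product is
$\varepsilon(g^*f)$. Suppose that $\sum_mf_m(z^m)^*$ vanishes on $P\Omega$,
where $f_m\in P$ are not all zero. Among the weights of the $z^m$ with $f_m\ne0$
choose one, $\mu$, of least degree. Applying the sum to $g\Omega$, with $g\in P$
of weight $\mu$, we get $\sum(g\Omega,z^m\Omega)f_m\Omega=0$, the sum being over
the $z^m$ of weight $\mu$. The Gram matrix of these $z^m\Omega$ is invertible,
so the corresponding $f_m$ vanish. This is a contradiction.
\end{proof}

Let $A$ be triangular and $N\ge1$. Put $z=z_1$, $p=q_{11}$, and rescale $z$ by a
positive factor so that $z^*z=pzz^*+1-p$. For $j>1$ the right-hand side of (T3)
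for $z^*z_j$ is an element of $P$ of degree zero and nonzero weight, so it
vanishes. Hence for $u\in P_{(1,N]}$ of weight $\mu$, with
$\lambda=q^{(\beta_1,\mu)}\le1$,
\begin{equation}\label{delta}
z^*u=\lambda uz^*,\qquad uz=\lambda zu+\delta(u).
\end{equation}
Here $\delta$ is a twisted derivation of $P_{(1,N]}$ which raises weights by
$\beta_1$, and $\delta(z_j)\in P_{(1,j)}$. The elements killed by a power of
$\delta$ form a subalgebra, which contains $z_2,z_3,\dots$ by induction. So
$\delta$ is locally nilpotent. Induction on $n$ gives
\begin{equation}\label{binom}
uz^n=\sum_{k=0}^n\lambda^{n-k}\frac{(p)_n}{(p)_k(p)_{n-k}}\,z^{n-k}\delta^k(u).
\end{equation}
A representation is {\it pure} if the subspaces $z^n\ker z^*$ span a dense
subspace. Put $J=\{j:\beta_j\perp\beta_1\}$.

\begin{lemma}\label{step}
There are triangular algebras $A'$ and $A''$, with generators $x_j$ $(j>1)$ and
$w_j$ $(j\in J)$ of weights $\beta_j$, which have the following properties.

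{\rm a)} Every representation of $A$ is the direct sum of a pure one and one in
which $z$ is unitary.

{\rm b)} Identify $P_{(1,N]}$ with a subalgebra of $A'$ by $z_j\mapsto x_j$.
Then
\begin{equation}\label{Phi}
\Phi(z)=a\otimes1,\qquad
\Phi(u)=\sum_{k\ge0}\frac1{(p)_k}\,\lambda^Da^{*k}\otimes\delta^k(u)
\end{equation}
defines a $*$-homomorphism $A\to\mathcal T\otimes A'$. The functor
$\rho\mapsto(\id\otimes\rho)\Phi$ is an equivalence from the representations of
$A'$ to the pure representations of $A$. Its inverse restricts the $z_j$ to
$\ker z^*$. Both preserve weak containment and Fock modules.

{\rm c)} The representations with $z$ unitary are exactly those of the form
$z\mapsto U$, $z_j\mapsto\rho(w_j)$ for $j\in J$, and $z_j\mapsto0$ for the
other $j$. Here $\rho$ is a representation of $A''$, and $U$ is a unitary
commuting with it.

{\rm d)} Let $\chi$ be the character of $\mathcal T$ with $\chi(a)=1$. The Fock
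module of $A'$, pulled back by $(\chi\otimes\id)\Phi$, contains the module in
{\rm c)} with $U=1$ and $\rho$ the Fock module of $A''$.
\end{lemma}
\begin{proof}
a) Let $K=\ker z^*$. The spaces $z^nK$ are orthogonal, and
$\|z^n\xi\|^2=(p)_n\|\xi\|^2$ for $\xi\in K$. So their closed span is
$l_2\otimes K$. It reduces $z$, which acts on it as $a\otimes1$. On the
orthogonal complement $z$ is invertible. There the spectrum of $z^*z$ is a
bounded set invariant under $s\mapsto ps+1-p$ and its inverse, so $z$ is
unitary.

By (\ref{delta}) and (\ref{binom}), $u$ preserves $K$ and $l_2\otimes K$. For
$\xi\in K$ we have $z^{*n}u^*\xi=\delta^n(u)^*\xi=0$ for large $n$, whence
$u^*\xi\in l_2\otimes K$. Since $u^*z=\lambda zu^*$, the operator $u^*$ also
preserves $l_2\otimes K$.

b) In a pure representation put $x_j=z_j|_K$. Written in the basis $e_n$,
(\ref{binom}) is exactly (\ref{Phi}). The $x_j$ satisfy (T2). We compress (T3)
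to $K$. The left-hand product $z_j^*z_i$ gives $x_j^*x_i$. For
$u,v\in P_{(1,N]}$ the term $z^nuv^*z^{*m}$ gives zero if $n+m>0$, while $uv^*$
gives
\begin{equation}\label{compr}
\sum_{k\ge0}(p)_k^{-1}\,\delta^k(u)\,\delta^k(v)^*,
\end{equation}
evaluated at the $x_j$. As $\delta$ maps $P_{(1,i]}$ into $P_{(1,i)}$, the $x_j$
satisfy homogeneous relations of the form (T3). These relations do not depend on
the representation.

The same computation is valid in the Fock module, where $K=P_{(1,N]}\Omega$. By
Lemma \ref{rec} the operators $x_j$ there generate a triangular algebra $A'$
with Fock module $K$. The algebra generated by $a$, $a^*$ and the $\lambda^D$,
tensored with $A'$, acts faithfully on the Fock module of $A$. Hence $\Phi$ is a
homomorphism. It follows that the two constructions are mutually inverse. An
intertwiner of pure representations commutes with $a\otimes1$ and
$a^*\otimes1$, so it is of the form $1\otimes V$, where $V$ intertwines the
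representations of $A'$. The functor $\rho\mapsto(\id\otimes\rho)\Phi$ clearly
preserves weak containment. So does its inverse, because the projection onto $K$
is a continuous function of $zz^*$.

c), d) The homomorphism $(\chi\otimes\id)\Phi:A\to A'$ sends $z$ to $1$. If
$\lambda<1$ then $\lambda^D$ is compact, so it kills $z_j$ for $j>1$,
$j\notin J$. For $j\in J$ it sends $z_j$ to
$$w_j=x_j+\sum_{k\ge1}(p)_k^{-1}\delta^k(x_j).$$
Consider the relations (T2), (T3) with $i,j\in J$. A monomial in them which
contains no killed generator has equally many $z$ and $z^*$, since its weight is
orthogonal to $\beta_1$. So the $w_j$ satisfy homogeneous relations of the same
form. In the Fock module of $A'$ we have $w_j^*\Omega=0$, and $w^n\Omega$ equals
$x^n\Omega$ plus terms of higher degree. By Lemma \ref{rec} the $w_j$ generate a
triangular algebra $A''$, and d) holds.

Compose our homomorphism with the {\it gauge automorphisms}
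$z_j\mapsto e^{i(\beta_j,\nu)}z_j$, where $\nu\in\mathbb R\beta_1$. This shows
that the formulas in c) define a homomorphism
$A\to\C[U,U^{-1}]\otimes A''$. Conversely, let $z$ be unitary. Then
$z^*z_jz=q_{1j}z_j$ for $j>1$. Taking norms gives $z_j=0$ for $j\notin J$. So
$z$ is central, and the $z_j$, $j\in J$, satisfy the relations of $A''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We first prove the theorem for any triangular algebra with its given
enumeration, by induction on $N$. In this generality $d(S)$ counts the
$\beta_j\notin S$ which are orthogonal to all earlier elements of $S$. For
$\mathcal A$ this agrees with the previous definition, by (\ref{pos}).

By Lemma \ref{step}, an irreducible representation is of one of two kinds.
Either it is pure and comes from a unique irreducible representation of $A'$, or
$z$ is a scalar of modulus one and it comes from a unique irreducible
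representation of $A''$. This is the first step of the procedure. Orthogonal
sets not containing $\beta_1$ are those of $A'$. Orthogonal sets containing
$\beta_1$ correspond to those of $A''$. This gives the bijection, and each pure
step contributes one factor $l_2$. By (\ref{Phi}), the closed image of
$(\id\otimes\rho)\Phi$ contains $k\otimes\rho(f)$ for all compact $k$ and
$f\in A'$. By induction it contains the compact operators.

The Fock module of $A$ is bounded by b) and the inductive hypothesis. For the
same reason it dominates every pure representation. A representation with $z$
unitary is dominated by those in c) with $U$ scalar and $\rho$ the Fock
representation. These are dominated by $\pi_F$: for $U=1$ by d), and in general
because gauge automorphisms are unitarily implemented in $\pi_F$.

It remains to compare enumerations of $\Psi$. Any two admissible ones are
connected by exchanges of adjacent incomparable roots $\beta_j,\beta_{j+1}$, and
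such roots are orthogonal. Let $x,x'$ be the corresponding operators on
$H_{j-1}$. If one of them is zero, their order is irrelevant. Otherwise they
represent the first two generators of a triangular algebra, so $x'$ commutes
with $x$ and $x^*$. Then a pure step for one of them does not change whether the
other is scalar. If neither is scalar, $H_{j+1}=\ker x^*\cap\ker x'^*$ in both
orders.
\end{proof}

We note three consequences. First, $\pi_{S,t}(z_j)$ is a polynomial in the
shifts $a_i$ of the factors $l_2$, their adjoints, and powers
$(1-a_ia_i^*)^s$ with $s>0$. Its coefficients are polynomials in $t,\bar t$.
Second, the gauge automorphisms permute the labels with a given $S$
transitively, since $S$ is linearly independent. The third is the following
lemma.

\begin{lemma}\label{ker}
In a representation of a triangular algebra let
$W=\bigcap_{j\le m}\ker z_j^*$. The first $m$ steps are all pure if and only if
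$W$ is cyclic. In that case $H_m=W$, and $P_{[1,m]}W$ spans a dense subspace.
\end{lemma}
\begin{proof}
If $W$ is cyclic, the representation is pure by Lemma \ref{step}a). In a pure
representation, (\ref{Phi}) shows that $W$ is also the joint kernel of
$x_2^*,\dots,x_m^*$ in $K$. By Lemma \ref{step}b), it is cyclic for $A$ if and
only if it is cyclic for $A'$. Now use induction on $m$.
\end{proof}

\head{4. The topology of the spectrum}

Fix a compact simple root $\alpha$. The set $\Psi$ splits into $\alpha$-strings
of one, two or three roots. We call a string of one root trivial. Choose an
admissible enumeration in which every string is an interval. To get one, order
the strings by a generic linear form which vanishes on $\alpha$ and is positive
on the other simple roots.

The locally finite action of $E_\alpha,F_\alpha,K_\alpha$ gives a coaction of
$\C[SU_2]_{q_\alpha}$ on $\mathcal A$. It is a $*$-homomorphism, with
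$z_\beta\mapsto\sum_\gamma z_\gamma\otimes u_{\gamma\beta}$. The matrix $u$ is
unitary and block diagonal. Up to signs of basis vectors, its blocks are the
standard corepresentations of spin $0$, $\frac12$ and $1$. For a representation
$\sigma'$ of $\C[SU_2]_{q_\alpha}$, let $\pi*\sigma'$ be the composition of the
coaction with $\pi\otimes\sigma'$. The representation $\sigma=\sigma_\alpha$
sends the fundamental matrix to
$$\begin{pmatrix}a^*&-q_\alpha^{D+1}\\ q_\alpha^D&a\end{pmatrix},
\qquad p=q_\alpha^2,$$
the highest weight coming first. Modulo compact operators it gives the
characters $\tau\in\T$. Both $\bigoplus_\tau\sigma*\tau$ and
$\bigoplus_\tau\tau*\sigma$ are faithful on the $C^*$-completion \cite{KS}. We
have $\pi_\omega*\tau=\pi_{\omega\tau}$, where $\omega\tau$ is obtained by
multiplying each $t_\beta$ by $\tau^{(\beta,\alpha^\vee)}$. The matrices of spin
$\frac12$ and $1$ have the following properties.
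\begin{itemize}
\item[(U1)] $\sigma(u_{\gamma\beta})$ sends $e_n$ to a real multiple of
$e_{n-(\beta+\gamma,\alpha^\vee)/2}$. If $\beta$ is lowest in a string of $m+1$
roots, then $\sigma(u_{\beta\beta})=a^m$.
\item[(U2)] $\kappa_\beta=(\sigma(u_{s_\alpha\beta,\beta})e_0,e_0)$ is one of
$\pm1,\pm q_\alpha,\pm q_\alpha^2$, with sign independent of $q$.
\end{itemize}

Let $\omega=(S,t)$. Let $\Gamma$ be the first nontrivial string meeting $S$, and
$\beta$ its lowest root. Neighbours in a string are not orthogonal, so $\omega$
is of one of the five types in the next lemma.

\begin{lemma}\label{move}
{\rm(0)} If there is no such $\Gamma$, then $\pi_\omega*\sigma$ is a multiple of
$\pi_\omega$.

{\rm(I)} If $S\cap\Gamma=\{\beta\}$, then
$\pi_\omega*\sigma\simeq\pi_{s_\alpha S,t'}$, where
$t'_{s_\alpha\gamma}=\pm t_\gamma$.

{\rm(II)} If $S\cap\Gamma=\{s_\alpha\beta\}$, then $\omega$ arises by {\rm(I)}
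from another label, and $\pi_\omega*\sigma$ is weakly equivalent to
$\bigoplus_\tau\pi_{\omega\tau}$.

{\rm(III)} If $S\cap\Gamma=\{\beta,\beta+2\alpha\}$, then
$\pi_\omega*\sigma\simeq\pi_{\omega_+}\oplus\pi_{\omega_-}$. The labels
$\omega_\pm$ are obtained by replacing $\beta,\beta+2\alpha$ with
$\beta+\alpha$. Their phases at $\beta+\alpha$ are the two square roots of
$\eta t_\beta t_{\beta+2\alpha}$, where $\eta=\pm1$. Moreover
$\pi_{\omega\tau}\prec\pi_{\omega_\pm}$ for all $\tau$.

{\rm(IV)} If $\Gamma$ has three roots and $S\cap\Gamma=\{\beta+\alpha\}$, then
$\omega$ is one of $\omega'_\pm$ for a label $\omega'$ of type {\rm(III)}, and
$\pi_\omega*\sigma$ is weakly equivalent to
$\pi_{\omega'_+}\oplus\pi_{\omega'_-}$.

The signs in {\rm(I)} and $\eta$ do not depend on $q$ or $t$. In {\rm(I)} and
{\rm(III)} the number $d$ increases by one.
\end{lemma}
\begin{proof}
Run the procedure on $\pi_\omega$ and on $\pi_\omega*\sigma$ together. At the
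start of a string, let $K$ and $x_\gamma$ be the space and the remaining
operators for $\pi_\omega$. We claim that, up to and including the start of
$\Gamma$, those for $\pi_\omega*\sigma$ are $K\otimes l_2$ and
$$\tilde x_\gamma=\sum_{\gamma'}x_{\gamma'}\otimes\sigma(u_{\gamma'\gamma}).$$
Passing a trivial string preserves this, as there
$\tilde x_\gamma=x_\gamma\otimes1$. Consider a nontrivial string before
$\Gamma$. The elements of $S$ met so far are orthogonal to $\alpha$. So either
all the $x_\gamma$ of this string vanish, or all its steps are pure. In the
second case let $W$ be the joint kernel of these $x_\gamma^*$. As $u$ is
unitary, the joint kernel of the $\tilde x_\gamma^*$ is $W\otimes l_2$. For the
same reason $\sum_\gamma\tilde x_\gamma(V\otimes l_2)$ and
$(\sum_\gamma x_\gamma V)\otimes l_2$ have the same closure for any subspace
$V$. Hence $W\otimes l_2$ is cyclic, and Lemma \ref{ker} gives the claim.

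This proves (0). In the other cases, by Lemma \ref{step}, it suffices to compare
the two representations from the start of $\Gamma$ on.

(I) Here $x_\beta=c$ is a nonzero scalar and $x_{\beta+\alpha}=0$. If
$|\Gamma|=2$, then $\tilde x_\beta=c\otimes a$ is pure, and the kernel of its
adjoint is $K_1\otimes e_0$ with $K_1=K$.

If $|\Gamma|=3$, then $x_{\beta+2\alpha}$ is pure, so $K=l_2\otimes K_1$. The
operators $\tilde x_\beta$ and $\tilde x_{\beta+\alpha}$ act on the two factors
$l_2$ only. Give $e_n\otimes e_k$ the degree $2n+k$. By (U1) these operators
have degrees $2$ and $1$, and their adjoints kill $e_0\otimes e_0$. They are the
first two generators of a triangular algebra, so the vectors
$\tilde x_\beta^{\,n}\tilde x_{\beta+\alpha}^{\,k}(e_0\otimes e_0)$ are linearly
independent. Counting dimensions in each degree, we see that they span. Hence
both steps are pure and lead to the space $K_1\otimes e_0$.

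In both cases, (U1) and (U2) show that each remaining $\tilde x_\gamma$ acts on
$K_1\otimes e_0$ as $\kappa_\gamma x_{s_\alpha\gamma}|_{K_1}$. For
$\gamma=s_\alpha\beta$ this is a nonzero scalar. After $\Gamma$, the operator
$x_\gamma$ vanishes unless $\gamma\perp\beta$. Since $(\alpha,\beta)\ne0$, each
string contains at most one such $\gamma$. So the nonzero operators after
$\Gamma$ are those for $\pi_\omega$, in the same order, multiplied by the real
numbers $\kappa_\gamma$. This proves (I).

(II) The first assertion follows from (I). The second holds because
$\sigma*\sigma$ is weakly equivalent to $\bigoplus_\tau\sigma*\tau$.

(III) Now $x_\beta=c$ and $x_{\beta+2\alpha}=c'$ are nonzero scalars, and
$x_{\beta+\alpha}=0$. A later $x_\gamma$ can be nonzero only if $\gamma$ is
orthogonal to $\beta$ and $\alpha$. Then $(\gamma+\alpha,\beta)<0$, so the
string of $\gamma$ is trivial by (\ref{pos}). Thus the later generators act on
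the factor $K$, as they do in $\pi_\omega$. The three generators of $\Gamma$ act
on the factor $l_2$, by operators $y_1,y_2,y_3$ which form a representation
$\varrho$ of the triangular algebra they generate.

We have $y_1=ca^2+b$, where $b$ is diagonal and compact. By Lemma \ref{step}a),
$\|y_1\|\le|c|$. So the entries of $b$ have modulus less than $|c|$. As $y_1^*$
is triangular, $(y_1^*/|c|)^ne_k\to0$ for each $k$, and therefore $y_1$ is pure.
Its index is $-2$, so $\ker y_1^*$ has dimension two. On this finite-dimensional
space $y_2$ is a nonzero multiple of a unitary. The operator $(-1)^D$ commutes
with $y_1$ and anticommutes with $y_2$, so the two eigenvalues are opposite.
Hence $\varrho=\varrho_+\oplus\varrho_-$, and the labels are as stated, except
that the square of the phase remains to be found.

Suppose that $t_\beta=t_{\beta+2\alpha}=1$. Then the $y_i$ are real and
norm-continuous in $q$, so this square is a sign $\eta$ independent of $q$. In
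general conjugate by $e^{i\varphi D}$, where
$e^{2i\varphi}=t_{\beta+2\alpha}/t_\beta$. By (U1), $y_1$ and $y_2$ become
$t_{\beta+2\alpha}$ and $t_\beta e^{i\varphi}$ times the operators just
considered. So the square is $\eta t_\beta t_{\beta+2\alpha}$.

Modulo compact operators $\varrho$ gives the characters
$\chi_\tau=(c\tau^{-2},0,c'\tau^2)$. In each of $\varrho_\pm$ the first
generator is a multiple of a shift, so its essential spectrum is a whole circle.
Consequently
\begin{equation}\label{half}
\mbox{the irreducible representations $\prec\varrho_\pm$ are $\varrho_\pm$
and all the }\chi_\tau .
\end{equation}
By Lemma \ref{step}b) this gives the last assertion of (III).

(IV) By (\ref{pos}), a root of $\Psi$ is orthogonal to $\beta+\alpha$ if and
only if it is orthogonal to both $\beta$ and $\beta+2\alpha$. So $\omega'$
exists. By (III), $\pi_{\omega'}\prec\pi_\omega\prec\pi_{\omega'}*\sigma$.
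Therefore
$$\pi_{\omega'}*\sigma\prec\pi_\omega*\sigma\prec\pi_{\omega'}*\sigma*\sigma
\prec\bigoplus_\tau\pi_{\omega'\tau}*\sigma,$$
and each summand on the right is $\pi_{\omega'_+}\oplus\pi_{\omega'_-}$.
\end{proof}

Next we recall Harish-Chandra's sequence of roots. Put $S_0=\emptyset$, and let
$\Psi_k$ be the set of roots in $\Psi$ orthogonal to $S_k$. If
$\Psi_k\ne\emptyset$, let $\gamma_{k+1}$ be a minimal element of it and put
$S_{k+1}=S_k\cup\{\gamma_{k+1}\}$. Let $S_r$ be the last of these sets.

If a compact simple root $\alpha$ is orthogonal to $S_k$, then
$\gamma_{k+1}-\alpha$ is not a root, by minimality. Thus
$(\alpha,\gamma_{k+1})\le0$. Two facts follow. First, for $\alpha\perp S_k$ the
roots of $S_k$ form trivial $\alpha$-strings. Second, by (\ref{pos}) and
induction on $k$, if $\beta\in\Psi_k$ and $\beta+\alpha\in\Psi$ for a compact
simple $\alpha$, then $\beta+\alpha\in\Psi_k$.

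The root spaces of $\Psi_k$ form a module over the Levi subalgebra given by the
compact simple roots orthogonal to $S_k$. By the second fact its only highest
weight is $\theta$, so it is simple. Hence $\gamma_{k+1}$ is the least element
of $\Psi_k$, and any other element can be lowered inside $\Psi_k$ by a compact
simple root. In particular, the procedure for $\pi_{S_k,t}$ has no pure step
before $\gamma_k$. So $\pi_{S_k,t}$ is the Fock representation of a triangular
quotient $A_k$ of $\mathcal A$ with weights $\Psi_k$.

\begin{lemma}\label{roots}
If $S$ is none of $S_0,\dots,S_r$, then one of the following holds.

{\rm a)} $S$ is of type {\rm(II)} for some $\alpha$.

{\rm b)} $\g$ is of type $C_n$, $S$ is of type {\rm(IV)} for some $\alpha$, and
no pure step precedes $\Gamma$.

{\rm c)} $\g$ is of type $B_n$, $S=\{\epsilon_1\}$, and $S$ is of type
{\rm(IV)} for $\alpha=\epsilon_n$.

If $S=S_k\cup\{\beta\}$ with $\beta$ long, then {\rm a)} holds with some
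$\alpha\perp S_k$.
\end{lemma}
\begin{proof}
Take $k$ maximal with $S_k\subset S$, and $\beta$ minimal in $S\setminus S_k$.
Let $\alpha$ be any compact simple root with $\beta-\alpha\in\Psi_k$. There is
at least one. Suppose that $S$ is not of type (II) for $\alpha$.

Assume that $\beta\notin\Gamma$. Then $\Gamma$ precedes the string of $\beta$,
and it contains some $\gamma\in S\setminus S_k$ which is its lowest or its
middle root. If $\gamma$ is lowest, then $(\gamma,\beta-\alpha)>0$. So these
roots are comparable and $\gamma<\beta-\alpha$, contrary to the choice of
$\beta$. If $\gamma$ is the middle root, then $(\gamma\pm\alpha,\beta)\ge0$
gives $(\alpha,\beta)=0$. Then $(\gamma+\alpha,\beta-\alpha)<0$, contrary to
(\ref{pos}).

Thus $\beta\in\Gamma$, and by minimality $\beta$ is the middle root of $\Gamma$.
So $\beta$ is short and orthogonal to $\alpha$. This proves the last assertion.
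If a) fails, the conclusion holds for every $\alpha$ as above.

Short roots occur only in types $B_n$ and $C_n$. In type $B_n$ we have
$\beta=\epsilon_1$, which is orthogonal to no root of $\Psi$. This is c). In
type $C_n$ we have $\Psi_k=\{\epsilon_i+\epsilon_j:i\le j\le n-k\}$ and
$\beta=\epsilon_i+\epsilon_j$ with $i<j$. Taking
$\alpha=\epsilon_j-\epsilon_{j+1}$ excludes $j<n-k$. Taking
$\alpha=\epsilon_i-\epsilon_{i+1}$ gives $i+1=j$. So $\Gamma$ begins with
$\gamma_{k+1}$, and b) holds.
\end{proof}

We identify the spectrum of $\mathcal C$ with $X$. Let $\overline\omega$ be the
closure of $\{\omega\}$, and $\supp\pi=\{\omega:\pi_\omega\prec\pi\}$. The set
$\partial\omega=\overline\omega\setminus\{\omega\}$ is closed: it is the
spectrum of the quotient of $\pi_\omega(\mathcal C)$ by the compact operators.

\begin{lemma}\label{top}
The Jacobson topology on $X$ does not depend on $q$. For
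$\omega'\in\partial\omega$ we have $d(\omega')<d(\omega)$.
\end{lemma}
\begin{proof}
An irreducible representation of a $C^*$-subalgebra is contained in the
restriction of an irreducible representation of the ambient algebra
\cite[2.10.2]{Di}. We use this twice.

First, $\pi_{S,t}$ is norm-continuous in $t$. For $Y\subset\T^S$ let $Y'$ be its
closure in the torus, and take the ambient algebra
$C(Y',\mathcal T^{\otimes d(S)})$. We find that the Jacobson closure of $Y$ is
the union of the closures of the points of $Y'$. So it suffices to consider
closures of points.

Second, take the ambient algebra $\pi_{\omega'}(\mathcal C)\otimes\mathcal T$.
For $\omega'$ of type (I) or (III) we find that $\supp(\pi_{\omega'}*\sigma)$
consists of the labels of the summands of $\pi_{\omega'}*\sigma$ together with
\begin{equation}\label{rest}
\bigcup_\tau\overline{\omega'\tau}\ \cup\
\bigcup_{\omega''\in\partial\omega'}\supp(\pi_{\omega''}*\sigma).
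\end{equation}
By Lemma \ref{move} and the first remark, $\supp(\pi_{\omega''}*\sigma)$ is the
union of the closures of a $q$-independent set of labels with
$d\le d(\omega'')+1$.

We now argue by induction on $d(\omega)$. Let $\omega=(S_k,t)$. Theorem \ref{t1}
for $A_k$ shows that $\overline\omega$ consists of all labels extending
$\omega$, and the lemma holds for $\omega$. Otherwise we apply Lemma
\ref{roots}. In each of its cases $\pi_\omega$ is a summand of
$\pi_{\omega'}*\sigma$ for some $\omega'$ with $d(\omega')=d(\omega)-1$.

In case a), $\pi_\omega=\pi_{\omega'}*\sigma$. So $\partial\omega$ is the set
(\ref{rest}), to which the inductive hypothesis applies.

In case b), the proof of Lemma \ref{move}(III) shows that
$\pi_\omega=\varrho_\pm\otimes\pi_0$ and $\pi_{\omega'}=\chi_1\otimes\pi_0$.
Here the generators of $\Gamma$ act on the first factor, the later ones act on
the second, and the earlier ones are scalars. By (\ref{half}), the irreducible
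representations $\prec\pi_\omega$ are $\varrho_\pm\otimes\pi_1$ and
$\chi_\tau\otimes\pi_1$, where $\chi_1\otimes\pi_1$ runs through
$\overline{\omega'}$. So $\overline\omega$ consists of the sets
$\overline{\omega'\tau}$ and of the labels obtained from those in
$\overline{\omega'}$ by replacing their part on $\Gamma$ with that of $\omega$.
Both assertions follow.

In case c), $\Psi$ is the chain
$$\epsilon_1-\epsilon_2<\dots<\epsilon_1-\epsilon_n<\epsilon_1<
\epsilon_1+\epsilon_n<\dots<\epsilon_1+\epsilon_2,$$
and $d(\omega')=n-2$. A label with $d<n-2$ has
$S\subset\{\epsilon_1\pm\epsilon_j\}$ for some $j<n$, so it is of type (0).
Therefore (\ref{rest}) equals $\bigcup_\tau\overline{\omega'\tau}$. This set
lies in $\overline\omega$ by Lemma \ref{move}(III). After the same $n-1$ pure
steps, $\omega'_+$ and $\omega'_-$ give different characters. So by Lemma
\ref{step}b) neither lies in the closure of the other. Hence
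$\partial\omega=\bigcup_\tau\overline{\omega'\tau}$.
\end{proof}

\head{5. Symplectic leaves}

Consider a family of triangular algebras with fixed weights, defined for
$q=e^{-h}$ close to $1$. We call it {\it regular} if the coefficients on the
right of (T2), (T3) are analytic at $h=0$ and vanish there, and each
$\varepsilon(z_j^*z_j)$ has a simple zero. Then
$[f,g]=\lim h^{-1}(fg-gf)$ exists, and $\{f,g\}=-i[f,g]$ is a real Poisson
bracket on $\C^N$.

The algebras $\mathcal A$ form a regular family. Indeed, the $c_{ij}^{kl}$ in
(\ref{wick}) are matrix coefficients of the $R$-matrix of $U_q\g_0$ coming from
the terms $\nu\ne0$, and the proof of Lemma \ref{tri} expresses (T2) through
them. If $A$ is regular, then $\delta/(1-p)$ tends to a derivation $\delta_0$ of
$\C[z_2,\dots,z_N]$, and $\delta^k/(p)_k$ tends to $\delta_0^k/k!$. By
(\ref{compr}) the family $A'$ is regular. So is $A''$, since
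$\|w_j\Omega\|\ge\|x_j\Omega\|$.

\begin{lemma}\label{symb}
Let $F_q$ be a linear combination of fixed monomials in $a_i$, $a_i^*$ and
$(1-a_ia_i^*)^s$ on $l_2^{\otimes d}$, where $s>0$ and the parameters of the
$a_i$ are fixed positive powers of $q$. Suppose that the coefficients converge
as $q\to1$. Let the symbol $F$ be the function on $\overline\D^d$ obtained by
taking these limits and replacing $a_i$ with $\zeta_i$. Then
$\|F_q\|\to\max|F|$.
\end{lemma}
\begin{proof}
Let $q_n\to1$. In the algebra of bounded sequences of operators modulo null
sequences, the $a_i$ become commuting normal contractions. For every $q$, each
point of $\D^d$ is a joint eigenvalue of the $a_i^*$. So the joint spectrum is
$\overline\D^d$, and $\limsup\|F_{q_n}\|=\max|F|$. This holds for every sequence
$q_n\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We first find the bounded leaves of any regular family, by induction on $N$. Put
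$b=(\beta_1,\beta_1)$ and $s_j=(\beta_1,\beta_j)/b$. By (\ref{delta}),
$$[\bar z,z]=b(1-|z|^2),\quad[\bar z,z_j]=-bs_j\bar zz_j,\quad
[z_j,z]=-bs_jzz_j+b\,\delta_0(z_j).$$
The symbol of $\Phi$ is the continuous map
$\phi:\overline\D\times\C^{N-1}\to\C^N$ given by
$$z=\zeta,\qquad z_j=(1-|\zeta|^2)^{s_j}\exp(\bar\zeta\delta_0)(x_j).$$
Since $\delta_0(x_j)$ involves only earlier variables, $\phi$ is a
diffeomorphism of $\D\times\C^{N-1}$ onto $\{|z|<1\}$.

This diffeomorphism is Poisson for the product of the bracket
$[\bar\zeta,\zeta]=b(1-|\zeta|^2)$ and the bracket of $A'$. To see this, note
that
$$a^*a-aa^*=(1-p)(1-aa^*),\qquad(1-aa^*)^sa=p^sa(1-aa^*)^s.$$
So the commutator of two expressions as in Lemma \ref{symb}, with coefficients
in $A'$, is $h$ times an expression of the same kind, whose symbol is the
bracket of the symbols. By that lemma the symbol depends only on the operators,
and $\Phi$ is a homomorphism.

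For $|t|=1$ let $V_t$ be the subspace on which $z=t$ and $z_j=0$ whenever
$s_j>0$, $j>1$. By Lemma \ref{step}c) it is a Poisson submanifold, with the
bracket of $A''$.

Let $L$ be a bounded leaf. For a Hamiltonian depending only on $z,\bar z$, the
equation for $z_j$ is linear in $z_j$, with a term depending on earlier
variables. So compactly supported functions of $z$ have complete flows. These
flows move $z$ transitively on $\{|z|>1\}$, and hence $L$ does not meet that
region.

Suppose that $L$ meets $\{z=t\}$, where $|t|=1$. The flow of
${\rm Re}(\bar tz)$ preserves this hyperplane and acts on it by
$\dot z_j=\frac i2b\bar t\,\delta_0(z_j)$. Its trajectories are polynomial in
time, so the bounded ones are constant. Thus $\delta_0(z_j)=0$ on
$L\cap\{z=t\}$. On this set the flow of ${\rm Im}(\bar tz)$ is then
$\dot z_j=-bs_jz_j$. Boundedness forces $z_j=0$ when $s_j>0$. So $L$ meets
$V_t$, and therefore it is a leaf of $V_t$.

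Otherwise $L=\phi(\D\times L')$ for a leaf $L'$ of $A'$, which is bounded
because $\phi(0,x)=(0,x)$. Conversely, if $L'$ is bounded, so is
$\phi(\D\times L')$. Its limit points with $|z|=1$ lie in the Poisson
submanifolds $V_t$, so it is a whole leaf of $\C^N$.

This is the same recursion as in the proof of Theorem \ref{t1}. Hence the
bounded leaves are the sets $L_\omega=\phi_\omega(\D^{d(\omega)})$, where
$\phi_\omega$ is the symbol of $(\pi_\omega(z_j))_j$ and is a diffeomorphism
onto the leaf. Lemma \ref{symb} gives the limit formula. The convergence is
uniform in $t$, as the coefficients are polynomials in $t,\bar t$. So for any
$Y\subset X$, with $L_Y=\bigcup_{\omega\in Y}L_\omega$,
\begin{equation}\label{lim}
\lim_{q\to1}\ \sup_{\omega\in Y}\|\pi_\omega(f)\|=\sup_{L_Y}|f|.
\end{equation}

Let $\omega$ lie in the closure of $Y$. By Lemma \ref{top} this is so for all
$q$. Then (\ref{lim}) and the Stone--Weierstrass theorem give
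$L_\omega\subset\overline{L_Y}$. Thus $Y$ is closed whenever $L_Y$ is closed in
$L_X$.

Conversely, let $Y$ be closed. We show that $L_Y$ is closed, by induction on the
largest value of $d$ on $Y$. Each $Y\cap\T^S$ is compact, so $\overline{L_Y}$ is
the union of the sets $\phi_\omega(\overline\D^{d(\omega)})$, $\omega\in Y$. Let
$\zeta$ be a point of this polydisc with $|\zeta_i|=1$. Apply the character
$a_i\mapsto\zeta_i$ to the $i$-th factor of $\pi_\omega$. The resulting
representation kills the compact operators, so its support lies in
$\partial\omega$. By Lemma \ref{symb} and (\ref{lim}),
$|f(\phi_\omega(\zeta))|\le\sup_{L_{\partial\omega}}|f|$ for all polynomials
$f$. Hence $\phi_\omega(\zeta)\in\overline{L_{\partial\omega}}$. By Lemma
\ref{top} and the inductive hypothesis this set equals
$L_{\partial\omega}\subset L_Y$.
\end{proof}

\head{6. The Shilov boundary}

\begin{proof}[Proof of Theorem \ref{t3}]
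Let $\pi_\partial$ be the direct sum of all $\pi_{S,t}$ with $S$ maximal. The
operations in Lemma \ref{move} preserve the number of roots of $\Psi$ orthogonal
to $S$. So $\pi_\partial*\sigma_\alpha\prec\pi_\partial$. Call a label
{\it good} if $\|\pi_\omega(f)\|\le\|\pi_\partial(f)\|$ for all matrices $f$
over $P$. The coaction maps $P$ into $P\otimes\C[SU_2]_{q_\alpha}$. Hence
operation (I) takes good labels to good labels.

For any triangular algebra with $N\ge1$, and any matrix $f$ over $P$,
\begin{equation}\label{dil}
\|\pi_F(f)\|=\sup_t\|\pi_{\{\beta_N\},t}(f)\|.
\end{equation}
For $N=1$ this is the matrix form of von Neumann's inequality \cite{Pa}. For
$N>1$ it follows by induction, because all these representations are pure and
$\Phi(P)\subset\mathcal T\otimes P_{(1,N]}$.

The labels with $S=S_r$ are good. Suppose that those with $S=S_{k+1}$ are good.
The root $\theta$ is long. By the last assertion of Lemma \ref{roots}, every
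label with $S=S_k\cup\{\theta\}$ is obtained from one with $S=S_{k+1}$ by
operations (I), and so is good. By (\ref{dil}) for $A_k$, whose last weight is
$\theta$, the labels with $S=S_k$ are good. For $k=0$ this says that
$\pi_\partial$ is completely isometric on $P$.

Choose $m_\beta>0$ with $m_{\beta+\alpha}=q_\alpha^2m_\beta$ for all compact
simple $\alpha$, and put $y'=\sum m_\beta z_\beta^*z_\beta$. The elements $y$
and $y'$ are invariant under the gauge automorphisms. They are also invariant
under each coaction, by the two standard orthogonality relations for $u$.

By Lemma \ref{roots} and induction on $d$, any label $(S,t)$ is reached from
some label with set $S_k$ by operations (I) and (III). Here $k=r$ exactly when
$S$ is maximal. These operations do not change the spectra of $y$ and $y'$; for
(III), note that the two summands differ by a gauge automorphism. The
representations with $S=S_r$ are characters, so $\pi_\partial(y)=M$ and
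$\pi_\partial(y')=M'$ are scalars. We have $M=\sum_{i\le r}c_i^2$, where $c_i>0$
is the modulus of $z_{\gamma_i}$ in these characters. For $k<r$ the vacuum
vector of $\pi_{S_k,t}$ is an eigenvector of $y$ with eigenvalue
$\sum_{i\le k}c_i^2<M$. Thus $\pi_{S,t}(y)=M$ if and only if $S$ is maximal. It
follows that $\ker\pi_\partial$ is generated by $M-y$, and that it is
annihilated exactly by the $\pi_{S,t}$ with $S$ maximal. Applying the complete
isometry to the row $(z_\beta)$ and the column $(\sqrt{m_\beta}z_\beta)$, we get
$\|y\|=M$ and $\|y'\|=M'$.

Finally, let $I$ be a closed ideal whose quotient map is completely isometric on
$P$. By Arveson's extension theorem \cite{A} there is a unital completely
positive map $\psi$ on $\mathcal C$ which vanishes on $I$ and equals
$\pi_\partial$ on $P$. The Schwarz inequality gives
$$M\ge\psi(y)\ge\sum_\beta\psi(z_\beta)\psi(z_\beta)^*=M.$$
Hence $\psi(z_\beta z_\beta^*)=\psi(z_\beta)\psi(z_\beta)^*$ for every $\beta$.
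In the same way $y'$ gives
$\psi(z_\beta^*z_\beta)=\psi(z_\beta)^*\psi(z_\beta)$. So all $z_\beta$ lie in
the multiplicative domain of $\psi$ \cite{Pa}. Therefore $\psi=\pi_\partial$ and
$I\subset\ker\pi_\partial$. Thus $\ker\pi_\partial$ is the Shilov ideal.
\end{proof}

{\it Comments.} The classification, the universality of the Fock representation
and the bijection with bounded leaves were proved for all triangular algebras
(in regular families, for the last). They apply, for instance, to the subalgebra
of $\mathcal A$ generated by any lower set of $\Psi$. For matrices such a set is
a Young diagram. The homeomorphism and Theorem \ref{t3} use the quantum group
symmetry, and we have proved them only for Cartan domains.

The proof of Lemma \ref{top} computes the closure of each point recursively. It
would be interesting to have a closed formula in terms of the Bruhat order on
involutions, as for the Borel orbits in \cite{GM}. Unbounded representations and
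unbounded leaves are not treated here.

\end{document}
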